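\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{dist}

\title[Sharp large scale regularity for the one-phase problem]{Sharp large scale
regularity and a Liouville theorem for the one-phase problem in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

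\begin{document}

\begin{abstract}
We show that flat almost minimizers of the one-phase energy with bounded measurable
periodic coefficients satisfy a large scale $C^{1,\alpha}$ estimate with the optimal
error $1/r$. For minimizers every $\alpha<1$ is allowed. At $\alpha=1$ the error
becomes $(\log r)/r$, and an example shows that this is sharp. As a consequence, flat
entire minimizers, and all nonconstant entire minimizers when $d\le4$, stay a bounded
distance from a half-plane solution. This answers a question of Feldman.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$. We study nonnegative minimizers and almost minimizers of
\[
J(u,U)=\int_U \grad u\cdot a(x)\grad u+Q(x)^2\one_{\{u>0\}}\,dx
\]
in large domains $U\subset\R^d$. The symmetric matrix field $a$ and the function $Q$
are measurable and $\Z^d$-periodic, with
\[
\Lambda^{-1}I\le a\le\Lambda I,\qquad \Lambda^{-1}\le Q\le\Lambda .
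\]
Nothing more is assumed about them. As in \cite{Fel}, $u$ is an
\emph{$(R_0,\beta)$-almost minimizer} in $U$ if
\[
J(u,B_r)\le(1+(r/R_0)^\beta)J(v,B_r)
\quad\text{for all balls } B_r\subset U \text{ and } v\in u+H^1_0(B_r).
\]
A \emph{minimizer} in $U$ has least energy for its boundary values in each bounded open
subset of $U$. It is \emph{entire} if $U=\R^d$.

The effective energy $J_0$ is obtained by replacing $a$ with the homogenized matrix
$\bar a$ and $Q^2$ with its mean $\langle Q^2\rangle$. Its half-plane solutions are
$(p\cdot x)_+$ with $p\in\Sigma=\{p:p\cdot\bar ap=\langle Q^2\rangle\}$. We write
\[
u\in[\phi\pm h]\qquad\text{for}\qquad(\phi-h)_+\le u\le(\phi+h)_+ ,
\]
and we define the \emph{height} of $u$ at a free boundary point $y$ by
\[
\hgt(y,r)=\min\big\{h\ge0:\ u\in[p\cdot(x-y)\pm h]\text{ in }B_r(y)
\text{ for some }p\in\Sigma\big\}.
\]
The height is nondecreasing in $r$. It controls both the uniform distance from $u$ to a
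half-plane solution and the distance from the free boundary to a hyperplane. We call $u$
\emph{$\delta$-flat} in $B_R=B_R(0)$ if $|u-(p\cdot x)_+|\le\delta R$ there for some
$p\in\Sigma$.

For Lipschitz continuous $a$, Feldman \cite[Theorem 1.2]{Fel} proved that flat almost
minimizers satisfy an estimate of the form
\begin{equation}\label{e.old}
\tfrac1r\hgt(y,r)\le C\big[(r/R)^\alpha+r^{-\omega}\big].
\end{equation}
His proof gives $\alpha<\beta/(d+4)$ and an exponent $\omega$ of order $d^{-3}$. He
deduced that flat entire minimizers deviate from a half-plane solution by
$O(r^{1-\omega})$, and asked whether the deviation is bounded \cite[Section 6.1]{Fel}.
Our first result gives $\omega=1$.

\begin{theorem}[$C^{1,\alpha}$ estimate with optimal error]\label{t.1}
Let $\beta>0$ and $0<\alpha<\min\{1,\frac{\beta}{d+2}\}$. There are $\delta_0,c,C>0$,
depending on $d,\Lambda,\alpha,\beta$, with the following property. If $R\le cR_0$ and
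$u$ is a $\delta_0$-flat $(R_0,\beta)$-almost minimizer in $B_R$, then
\[
\frac1r\hgt(y,r)\le C\Big[\Big(\frac rR\Big)^\alpha+\frac1r\Big]
\quad\text{for all } y\in\partial\{u>0\}\cap B_{R/2},\ 1\le r\le R/4 .
\]
In particular, every $\alpha<1$ is allowed for minimizers.
\end{theorem}

By analogy with linear homogenization one might expect minimizers to satisfy the endpoint
estimate $\hgt(y,r)\le C(\delta r^2/R+1)$. The next two theorems show that it fails by
exactly one logarithm.

\begin{theorem}[$C^{1,1}$ estimate]\label{t.2}
There are $\delta_0,c,C>0$, depending on $d,\Lambda$, with the following property. Let $u$
be a $\delta$-flat minimizer in $B_R$ with $0<\delta\le\delta_0$. Then for
$y\in\partial\{u>0\}\cap B_{R/2}$ and $1\le r\le R/4$,
\begin{equation}\label{e.C11}
\frac1r\hgt(y,r)\le C\Big[\delta\,\frac rR+\frac{\log 2r}{r}\Big].
\end{equation}
Moreover $\hgt(y,r)\le C$ whenever $r\le c\min\{R,\sqrt{R/\delta}\}\,(\log R)^{-5}$.
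\end{theorem}

\begin{theorem}[The logarithm is sharp]\label{t.3}
Let $a=I$ and $Q^2=1-\frac12\sin2\pi x_d$. For each $\delta>0$ there is $c_\delta>0$ such
that, for all large $R$, some $\delta$-flat minimizer in $B_R$ satisfies
\[
\sup_{y\in\partial\{u>0\}\cap B_{R/2}}\hgt(y,r)\ge c_\delta\,r\sqrt{\frac{\log R}{R}}
\qquad\text{for } \sqrt R\le r\le\sqrt{R\log R}.
\]
\end{theorem}

The choice $r=\sqrt R$ shows that Theorem \ref{t.1} is false for $\alpha=1$. The choice
$r=t\sqrt{R\log R}$ with small fixed $t$ shows that $\log2r$ in \eqref{e.C11} cannot be
replaced by $o(\log r)$.

Our last result answers Feldman's question.

\begin{theorem}[Liouville theorem]\label{t.4}
Let $u$ be a nonconstant entire minimizer. Assume either that $d\le4$, or that $u$ is
$\delta_0$-flat in $B_R$ for a sequence $R\to\infty$, with $\delta_0$ from Theorem
\ref{t.2}. Then there are $p\in\Sigma$ and $b\in\R$ such that
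\[
(p\cdot x+b-C)_+\le u(x)\le(p\cdot x+b+C)_+\quad\text{in }\R^d,\qquad C=C(d,\Lambda).
\]
Furthermore $u(\cdot+k)\ge u$ for every $k\in\Z^d$ with $p\cdot k>0$.
\end{theorem}

\begin{remark}
The error $1/r$ in Theorem \ref{t.1} cannot be improved. Since the height is
nondecreasing, an error $o(1/r)$ would force flat entire minimizers to be exact half-plane
solutions, and in general these are not $a$-harmonic in their positivity sets. We do not
claim that the threshold $\beta/(d+2)$, or the power $5$ in Theorem \ref{t.2}, is optimal.
\end{remark}

\begin{remark}
The condition $d\le4$ enters only through the flatness of minimizing cones of $J_0$
\cite{CJK,JS}. The preprint \cite{OAI} asserts this for $d\le6$, which would extend
Theorem \ref{t.4} accordingly. For $d\ge7$ a flatness hypothesis is necessary \cite{DJ}.
\end{remark}

The proof of \eqref{e.old} compares $J$ with $J_0$. In $B_r$ these differ by a surface
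term of order $r^{d-1}$, while moving the free boundary by $H$ costs about $H^2r^{d-2}$.
Such a comparison cannot be expected to detect heights below $\sqrt r$. We instead compare
minimizers of $J$ with each other. Multiplying one of them by $1\pm\ep$ produces an energy
gain that is linear in $\ep$ (Section \ref{s.comp}), and we use this gain in two ways.
First, exchanging $u$ with a sequence of plane-like minimizers shows that the effective
free boundary condition holds at scale $\ell$ up to an error $(\log\ell)/\ell$ (Section
\ref{s.slope}). Flatness therefore improves until the height is logarithmic (Section
\ref{s.flat}). Second, we compare $u$ with its own lattice translates. They are ordered
outside a thin strip, and a Phragm\'en--Lindel\"of argument extends the ordering into the
strip. This removes the logarithm at smaller scales (Section \ref{s.plane}). Theorem
\ref{t.3} is proved in Section \ref{s.example}.

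\subsection{Literature}
Large scale regularity in homogenization goes back to Avellaneda and Lin \cite{AL}, and its
quantitative form to Armstrong and Smart \cite{AS}. For free boundaries, the closest works
are \cite{Fel} and the paper of Abedin and Feldman \cite{AF}. The latter proves the
analogue of \eqref{e.old} for non-degenerate two-phase minimizers, with any $\alpha<1$ and
some $\omega\in(0,1)$, and a Liouville theorem with sublinear error. Aleksanyan and Kuusi
\cite{AK} treat the obstacle problem. For periodic variational problems on graphs, Moser
and Struwe \cite{MS} asked whether entire minimizers of linear growth are plane-like; see
the discussion in \cite{AF}. Theorem \ref{t.4} concerns the one-phase analogue of that
question, not the original one.

Several of our tools are borrowed. The use of maxima, minima and lattice translates, and
the construction of plane-like minimizers, come from Moser \cite{Mos}, Bangert \cite{Ban},
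and Caffarelli and de la Llave \cite{CdlL}; for one-phase problems see
\cite{Val,CL,Fel21}. Lemma \ref{l.gain} quantifies the classical ordering of minimizers
with different Bernoulli constants. Section \ref{s.plane} resembles the sliding proof of
Gibbons' conjecture in \cite{BHM}. The linearization in Section \ref{s.flat} follows De
Silva \cite{DS} and De Silva and Savin \cite{DSS}, with the half-relaxed limits of
\cite{BP} in place of a Harnack inequality. The logarithmic cost of a step in Section
\ref{s.example} is the effect studied by Alberti, Bouchitt\'e and Seppecher \cite{ABS}.
Linear growth and non-degeneracy go back to \cite{AC}; for measurable coefficients see
\cite{dPT}. From \cite{Fel} we use only the large scale Lipschitz estimate.

\section{Background results}

\subsection{Assumptions and conventions}
Constants $c,C$ are \emph{universal}, meaning that they depend only on $d$ and $\Lambda$,
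unless we say otherwise. Replacing $u$ by
$\langle Q^2\rangle^{-1/2}u(\bar a^{1/2}\,\cdot)$, we assume from now on that
\[
\bar a=I,\qquad\langle Q^2\rangle=1 .
\]
Then $\Sigma$ is the unit sphere, and the coefficients are periodic under a lattice
$\Gamma$ of universally bounded distortion. We rotate and translate coordinates freely,
since this does not affect any constant. We write $x=(x',z)$ and
\[
\cC(r,T)=\{|x'|<r,\ |z|<T\},\qquad\cut(s)=\min\{s_+,1\}.
\]
Caccioppoli's inequality and the De Giorgi--Nash--Moser theory \cite[Chapter 8]{GT} are
used without further reference.

\subsection{Linear equations with periodic coefficients}
Let $\chi_i$ be the periodic mean zero correctors, so that $x_i+\chi_i$ is $a$-harmonic,
and put $P=z+\chi_d$. There are periodic skew-symmetric flux correctors $\sigma_i$ with
$a(e_i+\grad\chi_i)-e_i=\grad\cdot\sigma_i$. The $\chi_i$ are H\"older continuous, and so
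both $\chi_i$ and $\sigma_i$ are universally bounded \cite[Section 3.1]{Shen}. If $w$ is
$a$-harmonic in $B_r$ and $r\ge1$, the large scale Lipschitz estimate \cite{AL},
\cite[Chapter 4]{Shen} gives
\begin{equation}\label{e.AL}
|w(x)-w(y)|\le C\,\frac{1+|x-y|}{r}\,\sup_{B_r}|w|\qquad\text{for }x,y\in B_{r/2}.
\end{equation}

\begin{lemma}[Corrected test functions]\label{l.test}
For each polynomial $\phi$ there is a continuous $\tilde\phi\in H^1(B_r)$ with
$\grad\cdot a\grad\tilde\phi=\Delta\phi$ and
$|\tilde\phi-\phi|\le C\sup_{B_r}(|\grad\phi|+r|D^2\phi|)$.
\end{lemma}

\begin{proof}
By skew-symmetry of the $\sigma_i$ we have
$\grad\cdot a\grad(\phi+\sum_i\chi_i\partial_i\phi)=\Delta\phi+\grad\cdot F$ with
$|F|\le C|D^2\phi|$. Subtract the solution $g\in H^1_0(B_r)$ of
$\grad\cdot a\grad g=\grad\cdot F$, which satisfies $|g|\le Cr\sup|F|$.
\end{proof}

\begin{lemma}[Boundary estimate]\label{l.bdry}
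Let $w\le1$ be continuous and $a$-subharmonic in $\{|x'|<\rho,\ 0<z<\rho\}$, with $w\le0$
on $\{z=0\}$. Then $w(0,z)\le C(1+z)/\rho$.
\end{lemma}

\begin{proof}
Compare $w$ with the supersolution $\tilde\phi+C/\rho$, where
$\phi=\rho^{-2}(|x'|^2+d\,z(2\rho-z))$.
\end{proof}

The next bound is proved in Section \ref{a.poisson}.

\begin{lemma}[Poisson kernel bound]\label{l.poisson}
Let $H\ge1$ and $x=(x',z)$ with $3H\le z\le\rho/2$. If $w\ge0$ is continuous and
$a$-subharmonic in $D=\{|y'-x'|<\rho,\ H<y_d<\rho\}$, then
\[
w(x)\le\frac CH\int_{D\cap\{y_d<3H\}}\frac{z\,w(y)}{(z+|x'-y'|)^d}\,dy
+\frac{Cz}{\rho^{d+1}}\int_Dw .
\]
\end{lemma}

\section{Initial regularity}

The \emph{defect} of a nonnegative $u\in H^1(\Omega)$ is
\[
\cE(u,\Omega)=J(u,\Omega)-\inf\{J(v,\Omega):v\in u+H^1_0(\Omega)\}.
\]
It is nondecreasing in $\Omega$. We call $u$ \emph{regular} in a ball if it is continuous
and, with fixed universal constants, for all points and balls inside it,
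\begin{gather}
|u(x)-u(y)|\le C(1+|x-y|),\tag{L}\label{L}\\
\fint_{B_s(x)}u^2\le cs^2\quad\Longrightarrow\quad u=0\text{ in }B_{s/2}(x).\tag{N}\label{N}
\end{gather}

The next three statements follow from familiar arguments. Since the coefficients are only
measurable, we give the proofs in the Appendix.

\begin{lemma}\label{l.basic}
\begin{enumerate}[label=(\alph*)]
\item A minimizer in $\Omega$ is continuous, $a$-subharmonic, and $a$-harmonic where
positive. It satisfies \eqref{N}, and
\begin{equation}\label{e.harnack}
\sup_{B_s}u\le C(\inf_{B_s}u+s)\qquad\text{whenever }B_{2s}\subset\Omega .
\end{equation}
\item Let $u$ be a $1$-flat $(R_0,\beta)$-almost minimizer in $B_R$, where
$C\le R\le c(d,\Lambda,\beta)R_0$. Then $u$ satisfies \eqref{N} in $B_R$ and is regular in
$B_{3R/4}$. Also $\cE(u,B_s(x))\le C(s/R_0)^\beta s^d$ if $s\ge1$ and
$B_s(x)\subset B_{3R/4}$.
\end{enumerate}
\end{lemma}

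\begin{lemma}[Homogenized limit]\label{l.limit}
Let $R_n\to\infty$, let $u_n$ be minimizers in $R_n\Omega$, and suppose that
$v_n=u_n(R_n\cdot)/R_n$ is locally bounded uniformly in $n$. Then a subsequence of $v_n$
converges locally uniformly to a function which minimizes $J_0$ under compactly supported
perturbations.
\end{lemma}

\begin{proposition}[Plane-like minimizers]\label{p.planelike}
There is a universal $C_0\ge1$ such that, for each bounded open $\Omega$, unit vector $\nu$
and $t\in\R$, some minimizer in $\Omega$ belongs to $[\nu\cdot x+t\pm C_0]$.
\end{proposition}

For $\nu=e_d$ we denote such a minimizer by $V_t$, taking $\Omega$ as large as needed.

The next lemma lets us apply the maximum principle to almost minimizers.

\begin{lemma}[Harmonic replacement]\label{l.replace}
Let $u$ be regular in $B_r$, with $r^2\cE(u,B_r)\le h^{d+2}$ for some $1\le h\le r/4$.
There is $\hat u\ge0$ which vanishes on $\{u=0\}$, is $a$-subharmonic in $B_r$, is
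$a$-harmonic in $\{u>0\}$, and satisfies
\[
\cE(\hat u,B_r)\le\cE(u,B_r),\qquad|\hat u-u|\le Ch\quad\text{in }B_{3r/4}.
\]
\end{lemma}

\begin{proof}
Let $\hat u$ minimize $\int\grad v\cdot a\grad v$ over those $v\in u+H^1_0(B_r)$ that
vanish a.e.\ on $\{u=0\}$. The competitors $(\hat u-t\phi)_+$, $\phi\ge0$, show that it is
nonnegative and $a$-subharmonic. By orthogonality,
$c\int|\grad(u-\hat u)|^2\le J(u)-J(\hat u)\le\cE(u,B_r)$. Poincar\'e's inequality in $B_r$
and \eqref{L} then give $\fint_{B_h(x)}(\hat u-u(x))^2\le Ch^2$, and hence
$\hat u(x)\le u(x)+Ch$. If $u>0$ in $B_h(x)$, the lower bound follows in the same way.
Otherwise it holds because $u(x)\le Ch$.
\end{proof}

\section{Comparison of minimizers}\label{s.comp}

In this section and the next, the upper signs give one statement and the lower signs give
another. Throughout this section $0<\ep\le\frac12$, and all functions that are compared are
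nonnegative and lie in $H^1(\Omega)$.

\begin{lemma}[Linear gain]\label{l.gain}
Let $U=(1\pm\ep)u$. If $\tilde U\in U+H^1_0(\Omega)$ and $\pm(U-\tilde U)\ge0$, then
\[
J(\tilde U)-J(U)\ge c\ep\Big(\int|\grad(U-\tilde U)|^2
+\big|\{U>0\}\triangle\{\tilde U>0\}\big|\Big)-C\cE(u,\Omega).
\]
\end{lemma}

\begin{proof}
Write $\lambda=1\pm\ep$ and $\cE=\cE(u,\Omega)$, and let $A$ be the integral of $Q^2$ over
the symmetric difference. For the function $f$ specified below put
$D=\int\grad f\cdot a\grad f$ and $B=\int\grad u\cdot a\grad f$.

For the upper sign write $\tilde U=\lambda(u-f)$, so that $0\le f\le u$. The competitors
$u-f$ and $u-f/2$ give $D-2B\ge A-\cE$ and $D-2B\ge D/2-2\cE$. The claim follows from
\[
J(\tilde U)-J(U)=\lambda^2(D-2B)-A\ge(\lambda^2-1)(D-2B)-\cE .
\]
For the lower sign write $\tilde U=U+f$. The competitor $u+f$ gives $2B+D+A\ge-\cE$, and
$J(\tilde U)-J(U)=\lambda(2B+D+A)+\ep(D+A)$.
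\end{proof}

Given $U$ and $v$, define
\begin{equation}\label{e.WZ}
W=(\pm(U-v))_+,\qquad Z=\{W>0\}\cap\{Uv=0\}.
\end{equation}
For a Lipschitz function $0\le\zeta\le1$, the \emph{exchange of $U$ and $v$ with cutoff
$\zeta$} is the pair
\[
\tilde U=U\mp W\sin^2\tfrac{\pi\zeta}2,\qquad\tilde v=v\pm W\sin^2\tfrac{\pi\zeta}2 .
\]
Where $\zeta=1$ it consists of the minimum and the maximum of $U$ and $v$.

\begin{lemma}[Cost of an exchange]\label{l.exchange}
We have
\[
J(\tilde U)+J(\tilde v)\le J(U)+J(v)+C\int W^2|\grad\zeta|^2+C|Z\cap\{0<\zeta<1\}| .
\]
\end{lemma}

\begin{proof}
Nothing changes where $W=0$. Where $W>0$, the sum of the two functions is preserved and
their difference changes from $\pm W$ to $\pm W\cos\pi\zeta$. With
$|\xi|_a^2=\xi\cdot a\xi$, the Cauchy--Schwarz inequality gives
$|\grad(W\cos\pi\zeta)|_a^2\le|\grad W|_a^2+\pi^2W^2|\grad\zeta|_a^2$. The parallelogram
law now bounds the gradient terms. The sum of the two indicator functions changes only on
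$Z\cap\{0<\zeta<1\}$.
\end{proof}

Combining the two lemmas with $J(\tilde v)\ge J(v)-\cE(v,\Omega)$ gives the following.

\begin{corollary}\label{c.comp}
If $U=(1\pm\ep)u$ and $\zeta W\in H^1_0(\Omega)$, then
\[
c\ep\int_{\{\zeta=1\}}\big(|\grad W|^2+\one_Z\big)\le\int W^2|\grad\zeta|^2
+|Z\cap\{0<\zeta<1\}|+\cE(u,\Omega)+\cE(v,\Omega).
\]
\end{corollary}

\section{The effective free boundary condition}\label{s.slope}

For a ball of radius $r\ge3$ put
\[
h(u,B_r)=\log r+\big(r^2\cE(u,B_r)\big)^{\frac1{d+2}} .
\]
The next proposition says that a half-plane profile with the wrong slope cannot come close
to touching $u$ at the free boundary.

\begin{proposition}\label{p.slope}
There are universal $c_1,K_1>0$ with the following property. Let $u$ be a minimizer or a
regular function in $B_\ell$, where $\ell\ge3$. Let $0<\ep\le\frac12$ and
$\ep\ell\ge K_1h(u,B_\ell)$.
\begin{itemize}
\item[$(+)$] If $(1+\ep)u\le z_+$ in $B_\ell$, then $u=0$ in $B_{c_1\ep\ell}$.
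\item[$(-)$] If $(1-\ep)u\ge z_+$ in $B_\ell$, then $u\ge c_1\ep\ell$ in $B_{c_1\ep\ell}$.
\end{itemize}
\end{proposition}

The proof is a De Giorgi iteration on the sets
\[
S_t(U)=\{U>(z+t)_+\}\ \text{(upper sign)},\qquad
S_t(U)=\{U<(z-t)_+\}\ \text{(lower sign)}.
\]
These decrease in $t$. For $U=(1\pm\ep)u$ and $0\le t\le T$ the definitions give
\begin{equation}\label{e.incl}
S_t(u)\subset S_t(U),\qquad S_{t+2\ep T}(U)\cap\{z\le T\}\subset S_t(u).
\end{equation}
Fix $C_1=4(C_0+\|\chi_d\|_\infty)$.

\subsection{The staircase competitor}
We move the free boundary by a distance of order $H$ through about $H$ exchanges, each of
bounded amplitude. In this way the logarithmic part of the cost is linear in $H$ rather than
quadratic.

\begin{lemma}\label{l.stair}
Let $C_1\le\eta\le H\le T/4$, $|t|\le H$, $0<\rho<r$ and $0<\ep\le\frac12$. Let $u$ be a
minimizer near the closure of $\cC(r,T)$, and let $U=(1\pm\ep)u$. Suppose that $S_{2H}(U)$
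does not meet $\cC(r,T)$, and that $S_t(U)$ does not meet the top $\{|x'|<r,\ z=T\}$. Then
\[
|S_{t+\eta}(U)\cap\cC(r-\rho,3H)|\le\frac{CH^3}{\ep\rho\eta^2}
\int_{S_t(U)\cap\cC(r,T)}\Big(\frac1{1+(z-3H)_+}+\frac H\rho\Big)dx .
\]
\end{lemma}

\begin{proof}
We work in $\cC(r,T)$, where $S_t(U)\subset\{z>-2H\}$. Let $N$ be the least integer with
$t+2C_0N\ge2H$, so that $1\le N\le CH$. For $0\le j\le N$ put
\[
g_j=V_{\pm t_j},\qquad t_j=t+C_0+2C_0(N-j).
\]
Then $|g_j-g_{j-1}|\le4C_0$. For the two signs we have, respectively,
\begin{align*}
&U\le g_0,\quad g_0\ge\dots\ge g_N,\quad(z+t)_+\le g_N\le(z+t+2C_0)_+,\\
&U\ge g_0,\quad g_0\le\dots\le g_N,\quad(z-t-2C_0)_+\le g_N\le(z-t)_+ .
\end{align*}
Let $L=\rho/(N+1)$ and $m(z)=\min\{1+(z-3H)_+,L\}$. For $s\in(r-L,r)$ and $1\le j\le N$
define
\[
\zeta_j=\cut\Big(\frac{s-(j-1)L-|x'|}{m(z)}\Big).
\]
Then $|\grad\zeta_j|\le2/m$ and $\{\zeta_{j+1}>0\}\subset\{\zeta_j=1\}$. Also $\zeta_N=1$
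for $|x'|\le r-\rho$.

Set $U_0=U$, and let $(U_j,\tilde g_j)$ be the exchange of $U_{j-1}$ and $g_j$ with cutoff
$\zeta_j$. Let $W_j,Z_j$ be as in \eqref{e.WZ}. By induction, on $\{\zeta_j>0\}$ the
function $U_{j-1}$ equals $\min(U,g_{j-1})$ for the upper sign and $\max(U,g_{j-1})$ for the
lower sign. On this set, therefore,
\[
W_j\le4C_0\one_{S_t(U)},\qquad Z_j\subset S_t(U)\cap\{z\le2H\}.
\]
In particular the exchanges preserve all boundary values, and so
$J(\tilde g_j)\ge J(g_j)$. We sum Lemma \ref{l.exchange} over $j$ and use that $m\le1$ for
$z\le2H$:
\[
J(U_N)-J(U)\le C\sum_{j=1}^N\int_{S_t(U)\cap\{0<\zeta_j<1\}}m^{-2}.
\]
As $s$ varies, the numbers $s-(j-1)L$ run through disjoint intervals. So for fixed $x$ the
sets $\{s:0<\zeta_j(x)<1\}$ have total length at most $m(z)$. Averaging in $s$, we find a
value for which
\[
J(U_N)-J(U)\le\frac CL\int_{S_t(U)}\frac1m\le\frac{CH}\rho I,
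\]
where $I$ is the integral in the statement.

Now let $W,Z$ be given by \eqref{e.WZ} for the pair $U,g_N$. Lemma \ref{l.gain} yields
\[
\int_{\cC(r-\rho,T)}\big(|\grad W|^2+\one_Z\big)\le\frac{CH}{\ep\rho}I .
\]
Since $W=0$ for $z\le-2H$, we have $\int W^2\le CH^2\int|\grad W|^2$ on $\cC(r-\rho,3H)$.
Each point of $S_{t+\eta}(U)$ either lies in $Z$ or satisfies $W\ge\eta-2C_0\ge\eta/2$.
Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p.slope} for minimizers}
Renaming $\ell$, we may assume that the hypothesis holds in $B_{2\ell}$. We choose universal
constants in the following order: $\tau_0$ small, $\mu$ small, and $K_1$ so large that
\[
H:=\mu\ep\ell\ge12C_1\log\ell .
\]
Translate vertically so that the old origin becomes $\mp He_d$. The hypothesis then says
that $S_H((1\pm\ep)u)$ does not meet the closure of $\cC(\ell,\ell)$. Put
\[
M(t,r)=|S_t(u)\cap\cC(r,3H)| .
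\]

1. (Initial measure estimate) Let $U=(1\pm\ep/2)u$. On the top of $\cC(\ell,\ell)$ we have,
for the two signs respectively,
\[
U\le(1-\tfrac\ep3)(\ell+H)\le\ell-H,\qquad U\ge(1+\tfrac\ep2)(\ell-H)\ge\ell+H .
\]
So Lemma \ref{l.stair} applies with $r=T=\ell$, $\rho=\ell/2$, $t=-H$ and $\eta=H$. It gives
\begin{equation}\label{e.start}
M(0,\ell/2)\le\frac{CH}{\ep\ell}(H+\log\ell)\ell^{d-1}\le C\mu H\ell^{d-1}
\le\tau_0^{6d}H\ell^{d-1}.
\end{equation}

2. (Decay) Let $0<\tau\le\tau_0$ and put
\[
\rho=\tau\ell,\qquad T=\tau^6\ell,\qquad\eta=\tau H+C_1 .
\]
Assume that $T\ge4H$, that $0\le t\le H/2-3\eta$, and that $\ell/4\le r\le\ell/2$. Writing
$M=M(t,r)$, we claim that
\begin{equation}\label{e.decay}
M\le\tau^{6d}H\ell^{d-1}\quad\Longrightarrow\quad M(t+3\eta,r-2\rho)\le2^{-6d}M .
\end{equation}
In $\{z>H\}$ the function $w=(\pm(u-P)-t-\|\chi_d\|_\infty)_+$ is $a$-subharmonic. For the
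lower sign this uses that $u>0$ there. In this region $w\le H\one_{S_t(u)}$, and
$w\ge\eta/2$ on $S_{t+\eta}(u)$. For $|x'|<r-\rho$ and $3H\le z\le T$, Lemma \ref{l.poisson}
gives
\[
w(x)\le F(x)+C\tau^5H\le F(x)+\frac\eta4,\qquad
F(x)=C\int_{S_t(u)\cap\cC(r,3H)}\frac{z\,dy}{(z+|x'-y'|)^d}.
\]
We have $\int F(x',z)\,dx'\le CM$ and $F(x',T)\le CMT^{1-d}\le C\tau^6H<\eta/4$. Hence,
within $\{|x'|<r-\rho\}$, the slice of $S_{t+\eta}(u)$ at each height $z\in[3H,T]$ has area
at most $CM/\eta$, and the slice at height $T$ is empty.

Now take $U=(1\pm\frac{\eta}{2T})u$. By \eqref{e.incl}, up to height $T$ we have
$S_{t+2\eta}(U)\subset S_{t+\eta}(u)$ and $S_{2H}(U)\subset S_H(u)=\emptyset$. Apply Lemma
\ref{l.stair} in $\cC(r-\rho,T)$ at the level $t+2\eta$. Since $\log T\le H\le\eta/\tau$,
\[
M(t+3\eta,r-2\rho)\le\frac{CH^3T}{\rho\eta^3}
\Big[M+\frac M\eta\Big(\log T+\frac{HT}\rho\Big)\Big]\le C\tau^2\,\frac M\tau=C\tau M .
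\]
This proves \eqref{e.decay} for small $\tau_0$.

3. (Iteration) Starting from \eqref{e.start}, apply \eqref{e.decay} with
$\tau=\tau_n=2^{-n}\tau_0$. Stop at the first $n$ with $\tau_n^6\ell<4H$, so that
$n\le\log\ell$. The total increase of $t$ is at most $6\tau_0H+3C_1\log\ell\le H/2$, and the
total decrease of $r$ is at most $4\tau_0\ell\le\ell/4$. All the steps are therefore
permitted, and
\[
M(H/2,\ell/4)\le(4H/\ell)^dH\ell^{d-1}\le C\mu H^d .
\]
For the upper sign, in $B_{H/2}(-He_d)$ we have $u\le H$ and $\{u>0\}\subset S_{H/2}(u)$. For
small $\mu$, \eqref{N} gives $u=0$ in $B_{H/4}(-He_d)$. For the lower sign, fix a small
universal $c$. For small $\mu$ the ball $B_{cH}(He_d)$ contains a point outside
$S_{H/2}(u)$, and $u\ge H/4$ at that point. By \eqref{e.harnack}, $u\ge cH$ in the whole
ball. \qed

\subsection{Proof of Proposition \ref{p.slope} for regular functions}
Let $\lambda=1\pm\ep/3$, and let $v$ be a minimizer in $B_\ell$ with boundary values
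$V_{\pm C_0}/\lambda$. Corollary \ref{c.comp} with $\zeta\equiv1$ gives
$\pm(\lambda v-V_{\pm C_0})\le0$. So the case already proved applies to $v$ in
$B_{\ell/2}(\mp2C_0e_d)$, with $\ep/3$ in place of $\ep$. In a ball $B=B_{c\ep\ell}$ we
obtain $v=0$ for the upper sign and $v\ge c\ep\ell$ for the lower sign.

Let $W,Z$ be given by \eqref{e.WZ} for the pair $\lambda u,v$. Since $\lambda^2$ lies
between $1$ and $1\pm\ep$, we have $W\in H^1_0(B_\ell)$. Corollary \ref{c.comp} gives
\[
\int|\grad W|^2+|Z|\le C\ep^{-1}\cE(u,B_\ell)\le CK_1^{-1}\ell^{-1}(\ep\ell)^{d+1}.
\]
For the upper sign it follows that $|\{u>0\}\cap B|\le CK_1^{-1}|B|$. As $u\le\ep\ell$ in
$B$, we conclude by \eqref{N}, after enlarging $K_1$. For the lower sign, Sobolev's
inequality gives $\|W\|^2_{L^{2d/(d-1)}}\le CK_1^{-1}(\ep\ell)^{d+1}$. Suppose that
$u\le c'\ep\ell$ at a point of $\frac12B$, with $c'$ small and universal. Then \eqref{L}
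gives $W\ge c'\ep\ell$ on a ball of radius $c'\ep\ell$. This is impossible for large $K_1$.
\qed

\section{Improvement of flatness down to logarithmic height}\label{s.flat}

A polynomial $p(x)=\nu\cdot x+\frac12x\cdot Ax$ is \emph{admissible} if $|\nu|=1$, the matrix
$A$ is symmetric and trace free, and $\nu$ is an eigenvector of $A$. We write $|A|$ for the
operator norm.

\begin{lemma}[Improvement of flatness]\label{l.onestep}
There is a universal $C_2$, and for each $\theta\in(0,\frac18)$ there is
$K=K(d,\Lambda,\theta)$, with the following property. Let $u$ be regular in $B_r$, $r\ge3$,
with $0\in\partial\{u>0\}$, and let $h\ge h(u,B_r)$. Suppose that $u\in[p\pm\ep r]$ in $B_r$
for an admissible $p$ with Hessian $A$, and that
\[
K\Big(\frac hr+\sqrt{|A|h}+|A|^2r^2\Big)\le\ep\le\frac1K .
\]
Then $u\in[p'\pm C_2\theta^3\ep r]$ in $B_{\theta r}$ for an admissible $p'$ with
$|D^2p'-A|\le C_2\ep/r$.
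\end{lemma}

\begin{proof}
Fix $\theta$ and consider a sequence of counterexamples with $K\to\infty$. We mostly omit
the index $n$, and we rotate so that $\nu=e_d$. Then
\[
\ep\to0,\qquad|A|r\to0,\qquad h=o(\ep r),\qquad|A|^2r^2=o(\ep).
\]
The free boundary lies in $\{|z|\le\ep r+|A|r^2\}$, and $u>0$ above this strip.

1. (Half-relaxed limits) On $\Omega_n=r^{-1}\overline{\{u>0\}}$ put
$w_n(x)=(u-p)(rx)/(\ep r)$. Then $|w_n|\le1$ and $w_n(0)=0$. By Lemmas \ref{l.test} and
\ref{l.replace}, $u-p$ is within $Ch$ of $\hat u-\tilde p$, which is $a$-harmonic in
$\{u>0\}$. By the interior H\"older estimate we may pass to a subsequence along which $w_n$
converges locally uniformly in $B_{3/4}\cap\{z>0\}$.

For $x\in B_{3/4}\cap\{z\ge0\}$ let $\overline w(x)$ and $\underline w(x)$ be the largest
and smallest subsequential limits of $w_n(x_n)$ with $\Omega_n\ni x_n\to x$. These functions
are upper and lower semicontinuous respectively, and they agree where $z>0$.

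2. (Neumann condition) Let $\psi_0$ be a harmonic polynomial, even in $z$, with
$\psi_0\ge\overline w$ on $\partial B_{1/2}\cap\{z\ge0\}$. Let $\gamma>0$ and
$\psi=\psi_0+\gamma(1-z)$. We claim that $\overline w\le\psi$ in $B_{1/2}\cap\{z\ge0\}$.

Suppose not. The polynomial $\phi=p+\ep r\psi(\cdot/r)$ is harmonic. Apply the maximum
principle to $\hat u-\tilde\phi$ in $G=\{u>0\}\cap B_{r/2}$. It gives $x_n\in\partial G$ with
\[
u-\phi\le(u-\phi)(x_n)+Ch\qquad\text{in }\overline G .
\]
Along a subsequence, $x_n/r$ converges to a point where $\overline w>\psi$. That point is
not on $\partial B_{1/2}$, so $x_n$ is a free boundary point. Since $e_d$ is an eigenvector
of $A$, we have $|e_d\cdot Ax_n|\le|A|(\ep r+|A|r^2)=o(\ep)$. Also $|Ax_n|^2=o(\ep)$, and
$\partial_z\psi=-\gamma$ on $\{z=0\}$. Therefore
\[
|\grad\phi(x_n)|=1-\gamma\ep+o(\ep).
\]
Let $\ell=\sqrt Kh/\ep$. Then $\ell\le K^{-1/2}r$ and $|A|\ell\le K^{-3/2}\ep$. With
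$\nu_n=\grad\phi(x_n)/|\grad\phi(x_n)|$, Taylor's formula gives, in $B_{2\ell}(x_n)$,
\[
(1+\tfrac{\gamma\ep}2)u\le(\nu_n\cdot(x-x_n)+m)_+,\qquad
m=C_\psi\big(h+(|A|+\ep/r)\ell^2\big)=o(\ep\ell).
\]
Apply Proposition \ref{p.slope} in $B_\ell(x_n-m\nu_n)$. It shows that $u$ vanishes near
$x_n$, a contradiction.

In the same way, if $\psi_0\le\underline w$ on the half sphere, then
$\psi_0-\gamma(1-z)\le\underline w$ in the half ball. One extra observation is needed here.
The maximum principle gives $u\ge\phi-\phi(x_n)-Ch$ only on $\overline G$. But every zero of
$u$ in $B_{2\ell}(x_n)$ lies at or vertically below a free boundary point in $B_{r/2}$, and
$\phi$ increases in $z$. So the inequality holds in all of $B_{2\ell}(x_n)$, and Proposition
\ref{p.slope} gives the contradiction $u(x_n)>0$.

3. (Conclusion) Extend $\overline w$ and $\underline w$ evenly in $z$. They agree a.e.\ on
$\partial B_{1/2}$, so they have the same Poisson integral $w$. Let $\gamma\to0$ in Step 2,
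and approximate the semicontinuous boundary values from above and from below by even
harmonic polynomials. This gives $\overline w\le w\le\underline w$ in $B_{1/2}$. Hence
$w_n-w\to0$ uniformly on $\Omega_n\cap B_{1/4}$.

The function $w$ is even and harmonic, with $|w|\le1$ and $w(0)=0$. Thus
$w=b\cdot x+\frac12x\cdot Bx+O(|x|^3)$ with universal bounds, where $b_d=0$, $B$ is trace
free, and $e_d$ is an eigenvector of $B$. Let $O$ be a rotation with $|O-I|\le C\ep$ that
takes $e_d$ to $\nu'=(e_d+\ep b)/|e_d+\ep b|$. Put
\[
A'=O(A+\ep B/r)O^T,\qquad p'=\nu'\cdot x+\tfrac12x\cdot A'x .
\]
Then $p'$ is admissible and $|A'-A|\le C\ep/r$. In $B_r$, $p'$ differs from
$p+\ep b\cdot x+\frac{\ep}{2r}x\cdot Bx$ by at most $C(\ep^2r+\ep|A|r^2)=o(\ep r)$. So for
large $n$ we have $|u-p'|\le C\theta^3\ep r$ on $\overline{\{u>0\}}\cap B_{2\theta r}$. The
observation about vertical lines then gives $u\in[p'\pm C\theta^3\ep r]$ in $B_{\theta r}$.
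This is a contradiction if $C_2$ is large.
\end{proof}

\begin{lemma}[Quadratic iteration]\label{l.iterate}
Let $u$ be a regular minimizer in $B_R$, $R\ge3$, with $0\in\partial\{u>0\}$. Let
$0<\gamma\le1$ and $0<\kappa\le c\gamma/R$. Suppose that $u\in[p\pm\gamma\kappa R^2]$ in
$B_R$ for an admissible $p$ with $|D^2p|\le\kappa$. Then for
$C\gamma^{-1}\sqrt{\kappa^{-1}\log R}\le r\le R$ there is an admissible $p'$ with
\[
u\in[p'\pm C\gamma\kappa r^2]\ \text{ in }B_r,\qquad|D^2p'-D^2p|\le C\gamma\kappa .
\]
\end{lemma}

\begin{proof}
Fix $\theta$ with $C_2\theta^{1/2}\le1$. Put $h=\log R$, $r_k=\theta^kR$ and
$\ep_k=\gamma\kappa\max\{\theta^{3k/2}R,\,r\}$. For all $k$ with $r_k\ge r$ we construct
admissible $p_k$, with Hessians $A_k$ and $p_0=p$, such that $u\in[p_k\pm\ep_kr_k]$ in
$B_{r_k}$ and
\[
|A_k-A_0|\le C_2\sum_{j<k}\ep_j/r_j\le C\gamma\kappa .
\]
Given $p_k$, we have $|A_k|\le C\kappa$. The lower bound on $r$ makes $h/r_k$ and
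$\sqrt{|A_k|h}$ at most $\gamma\kappa r/(3K)$. The upper bound on $\kappa$ gives
$|A_k|^2r_k^2\le\gamma\kappa\theta^{3k/2}R/(3K)$ and $\ep_k\le1/K$. So Lemma \ref{l.onestep}
applies. It provides $p_{k+1}$, because
$C_2\theta^3\ep_kr_k\le\theta^{5/2}\ep_kr_k\le\ep_{k+1}r_{k+1}$. Take $p'=p_k$ for the last
such $k$, and note that $\ep_kr_k\le\gamma\kappa r_k^2$.
\end{proof}

\section{Flat free boundaries are plane-like}\label{s.plane}

\subsection{Comparison in a thin strip}

\begin{lemma}\label{l.thin}
Let $1\le H\le T/4$, $0<\ep\le\frac12$ and $s>0$. Put $L=C_3(T+\ep^{-1}H\log T)$, where $C_3$
is a large universal constant. Let $u,v\ge0$ have defects at most $\cE$ in $\cC(s+3L,2T)$.
Suppose that $u=0$ for $z\le-H$, that $u$ and $v$ are positive and $a$-harmonic for $z>H$,
and that $(1+\ep)u\le v$ on $\{z=T\}$. Define
\begin{gather*}
W=((1+\ep)u-v)_+\one_{\{z<T\}},\qquad Z=\{u>0=v\},\\
Y(s)=\int_{\cC(s,T)}\big(|\grad W|^2+\one_Z\big),\qquad
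X(s)=HY(s)+\int_{\cC(s,T)}\frac{W^2}{H+z_+}.
\end{gather*}
Then $X(s)\le\frac12X(s+3L)+L\cE$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{c.comp} in $\cC(s+2L,T)$ with
$\zeta=\cut\big((s'-|x'|)/(H+z_+)\big)$, and average over $s'\in(s+L,s+2L)$. A given point
lies in $\{0<\zeta<1\}$ for a proportion at most $(H+z_+)/L$ of these $s'$. Since
$Z\subset\{|z|\le H\}$, we obtain
\begin{equation}\label{e.YX}
\ep Y(s)\le CL^{-1}X(s+2L)+C\cE .
\end{equation}
Next, $W=0$ for $z\le-H$, so $\int_{\cC(s,3H)}W^2\le CH^2Y(s)$. Both estimates also hold with
$s+L$ in place of $s$.

The function $W^2$ is continuous and $a$-subharmonic in $\{z>H\}$. Apply Lemma
\ref{l.poisson} with $\rho=L$ and integrate in $x'$. For $3H\le z\le T$ this gives
\[
\int_{|x'|<s}W^2(x',z)\,dx'\le CHY(s+L)+\frac{CzT}{L^2}X(s+L).
\]
Integrate against $dz/z$ and use \eqref{e.YX}:
\begin{align*}
X(s)&\le CH(\log T)\,Y(s+L)+C\frac{T^2}{L^2}X(s+L)\\
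&\le C\Big(\frac{H\log T}{\ep L}+\frac{T^2}{L^2}\Big)X(s+3L)+\frac{CH\log T}\ep\,\cE .
\end{align*}
The claim follows for large $C_3$.
\end{proof}

\begin{proposition}[Small height implies bounded height]\label{p.bounded}
Let $u$ be regular in $B_\rho$, $\rho\ge3$, with $\rho^2\cE(u,B_\rho)\le1$ and
$0\in\partial\{u>0\}$. Suppose that $u\in[z\pm H]$ in $B_\rho$ for some $H\ge1$. Then
$u\in[z\pm C]$ in the ball of radius $c\rho H^{-3}(\log\rho)^{-2}$.
\end{proposition}

\begin{proof}
Put $r=c'\rho(H\log\rho)^{-2}$ and $T=C'Hr$. We choose $C'$ large first and $c'$ small
afterwards. We prove the conclusion in $B_{r/(4H)}$. By \eqref{L} we may assume that $r/H$ is
large. Let $\hat u$ be given by Lemma \ref{l.replace} with $h=1$.

1. (Comparison with translates) Let $k\in\Gamma$ with $|k|\le5r$ and $k_d\ge1$, and put
$v=\hat u(\cdot+k)$. In $B_{3\rho/4}\cap\{z>H\}$ the function $\hat u$ is $a$-harmonic and
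positive, and $|\hat u-P|\le CH$. Since $P(\cdot+k)-P=k_d$, estimate \eqref{e.AL} gives
\begin{equation}\label{e.top}
v-\hat u\ge k_d-CH\frac{1+|k|}T\qquad\text{on }\{|x'|<\rho/2,\ z=T\}.
\end{equation}
The right side is at least $\frac12$, and $\hat u\le2T$ on this set. So Lemma \ref{l.thin}
applies to $\hat u$ and $v$, with $\ep=1/(4T)$ and $\cE=\rho^{-2}$, whenever
$s+3L\le\rho/2$. Here $L\le CC'c'\rho/\log\rho$. By Caccioppoli's inequality,
$X(\rho/2)\le C\rho^{d+2}$. Starting from $s=T$, we can iterate at least $\rho/(12L)$ times.
For small $c'$ this gives
\[
X(T)\le\rho^{-1}+2L\rho^{-2}\le2\rho^{-1},\qquad\text{so}\qquad
\int_{\cC(T,T)}(\hat u-v)_+^2\le2TX(T)\le1 .
\]
By \eqref{L} and $|u-\hat u|\le C$, it follows that $u(x)\le u(x+k)+C$ for $x\in B_{2r}$.

If $x,y\in B_{2r}$ and $x_d\le y_d$, then one of the vectors $k$ considered above lies within
a universal distance of $y-x$. Hence
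\begin{equation}\label{e.mono}
u(x)\le u(y)+C_4\qquad\text{for all }x,y\in B_{2r}\text{ with }x_d\le y_d .
\end{equation}

2. (Conclusion) Taking $y=0$ in \eqref{e.mono} and using \eqref{N}, we find that $u=0$ in
$B_r\cap\{z\le-C\}$. By \eqref{N} there is also a point $x\in B_C$ with $u(x)>C_4$. Then
\eqref{e.mono} gives $u>0$ in $B_r\cap\{z\ge C_5\}$ for a universal $C_5$. Taking $y=C_5e_d$
shows that $u\le C$ in $B_r\cap\{z\le C_5\}$.

Finally, $\hat u-P$ is $a$-harmonic and bounded by $CH$ in $B_r\cap\{z>C_5\}$, and it is
bounded by $C$ on $\{z=C_5\}$. Lemma \ref{l.bdry} gives $|\hat u-P|\le C+CH(1+z)/r\le C$ in
$B_{r/(4H)}\cap\{z>C_5\}$. Together these bounds say that $u\in[z\pm C]$ in $B_{r/(4H)}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t.1} and \ref{t.2}}
Both theorems are trivial for bounded $R$, so let $R$ be large. Apply Lemma \ref{l.basic}(b)
in the original coordinates; its conclusions survive the normalization, up to constants.
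Suppose that $|u-(p\cdot x)_+|\le\delta R$ in $B_R$. By \eqref{N}, $u=0$ in
$B_{3R/4}\cap\{p\cdot x\le-C\delta R\}$, and therefore $\hgt(y,R/4)\le C\delta R$. We
normalize, move $y$ to the origin, and decrease $R$ by a universal factor. Writing
$\hgt(r)=\hgt(0,r)$, we may then assume that $u$ is regular in $B_R$ and that
$\hgt(R)\le C\delta R$.

\begin{proof}[Proof of Theorem \ref{t.2}]
Apply Lemma \ref{l.iterate} with $p$ linear, $\gamma=1$ and $\kappa=C\delta/R$. Together with
the monotonicity of the height, it gives
\[
\hgt(r)\le C(\delta r^2/R+\log R)\qquad\text{for all }r\le R .
\]
Proposition \ref{p.bounded}, with $\rho=\min\{R,\sqrt{R/\delta}\}$ and $H=C\log R$, now gives
the second assertion. For the remaining radii we have $r\ge c\sqrt R(\log R)^{-5}$, so that
$\log R\le C\log2r$. This proves \eqref{e.C11}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.1}]
Constants may now depend on $\alpha$ and $\beta$. Fix
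$\alpha<\alpha'<\min\{1,\frac\beta{d+2}\}$. Fix $\theta$ with $2C_2\theta^{1-\alpha'}\le1$,
and let $K$ be the constant of Lemma \ref{l.onestep}. Put
\[
\ep(r)=\frac1{2K}\Big(\frac rR\Big)^{\alpha'}+\frac{K\log R}r .
\]
If $R/R_0$ is small, Lemma \ref{l.basic}(b) gives $Kh(u,B_r)\le r\ep(r)$ for $3\le r\le R$.
If $\delta_0$ is small, then $\hgt(R)\le R\ep(R)$. Suppose that $r\ge2K^2\log R$ and
$\hgt(r)\le r\ep(r)$. Then Lemma \ref{l.onestep} with $A=0$ gives
\[
\hgt(\theta r)\le2C_2\theta^2r\ep(r)\le\theta r\,\ep(\theta r).
\]
By induction and monotonicity,
\[
\hgt(r)\le C\big(r(r/R)^{\alpha'}+\log R\big)\qquad\text{for all }r\le R .
\]
Define $\rho$ by $\rho(\rho/R)^{\alpha'}=1$. Then $\hgt(\rho)\le C\log R$ and
$\rho^2\cE(u,B_\rho)\le C(R/R_0)^\beta\le1$. Proposition \ref{p.bounded} gives $\hgt(r)\le C$
for $r\le c\rho(\log R)^{-5}$. For larger $r$,
\[
r(r/R)^\alpha\ge cR^{\frac{\alpha'-\alpha}{1+\alpha'}}(\log R)^{-10}\ge c\log R,
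\]
so the logarithm is absorbed.
\end{proof}

\subsection{Liouville property}

\begin{proof}[Proof of Theorem \ref{t.4}]
Positive entire $a$-harmonic functions are constant, so $u$ has a free boundary point $y$.

Suppose first that $d\le4$. By \eqref{e.harnack}, \eqref{N} and Lemma \ref{l.limit}, a
sequence of blow-downs $u(R\cdot)/R$ converges to an entire minimizer of $J_0$ with $0$ on its
free boundary. The blow-ups and blow-downs of this limit are minimizing cones, hence
half-plane solutions \cite{AC,CJK,JS}. By the monotonicity formula of Weiss \cite{Wei}, the
limit is itself a half-plane solution. So the flatness hypothesis holds in both cases.

Letting $R\to\infty$ in Theorem \ref{t.2} gives $\hgt(y,r)\le C$ for every $r$. A subsequence
of the corresponding directions converges as $r\to\infty$. This proves the first assertion.

Now choose coordinates in which $u\in[z\pm H]$ in $\R^d$, with $H$ universal. Let $k\in\Gamma$
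with $k_d>0$. As in \eqref{e.top}, for each large $T$ we have $u(\cdot+k)-u\ge k_d/2$ on
$\{z=T\}$. Apply Lemma \ref{l.thin} with $v=u(\cdot+k)$, $\ep=k_d/(4T)$ and $\cE=0$. It gives
$X(s+3L)\ge2X(s)$ for all $s$. Since $X$ grows at most polynomially, $X\equiv0$. Thus
$u\le u(\cdot+k)$ in $\{z<T\}$, and we let $T\to\infty$.
\end{proof}

\section{Sharpness of the logarithm}\label{s.example}

We prove Theorem \ref{t.3}. Let $a=I$ and $Q^2=1+q(z)$, where $q(z)=-\frac12\sin2\pi z$. We
work in the plane, with $x=(x_1,z)$. For $d>2$ we extend $u$ constantly in the other
variables. The extension is a minimizer by Fubini's theorem, and the two uses of the height in
Step 2 remain valid in $\R^d$.

1. (A curved minimizer) For large $S$, let $u$ minimize $J$ in $\{S/e<|x|<2S\}$, with $u=S$ on
the inner circle and $u=0$ on the outer circle. The functions $u(S\cdot)/S$ are bounded in
$H^1$ and in $L^\infty$. By Lemma \ref{l.limit}, their limits minimize $J_0$ with the rescaled
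boundary values. The only such minimizer is $(\log\frac1{|x|})_+$. Indeed, minimizers are
radial by Schwarz symmetrization \cite{BZ}, and the radial energy
$2\pi/\log(e\rho)+\pi\rho^2$ is minimal only at $\rho=1$.

Let $y$ be a lowest point of $\overline{\{u>0\}}\cap\overline B_{3S/2}$. By \eqref{N},
$y/S\to-e_2$. Fix a small universal $\gamma>0$, then a small $s>0$ depending on $\gamma$ and
$\delta$, and put $R=sS$. For large $S$, Taylor expansion and \eqref{N} give
\[
u(y+\cdot)\in\Big[z+\frac{z^2-x_1^2}{2S}\pm Cs^3S\Big]\qquad\text{in }B_{2R}.
\]
In particular $u$ is $\delta$-flat in the ball of radius $R$ about a lattice point nearest to
$y$. This translate is the minimizer in the theorem.

By Lemma \ref{l.basic}(b), $u$ is regular in $B_R(y)$. Apply Lemma \ref{l.iterate} with
$\kappa=1/S$. With $\ell=C\gamma^{-1}\sqrt{S\log S}$ and $D=\ell^2/S\ge8\log S$, we obtain a
unit vector $\nu$ such that
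\[
u(y+\cdot)\in\Big[\nu\cdot x+\frac{z^2-x_1^2}{2S}\pm C\gamma D\Big]
\qquad\text{in }B_{2\ell}.
\]
The function $u(y+\cdot)$ vanishes for $z\le0$. Evaluating at $(\pm\sqrt\gamma\,\ell,0)$ gives
$|\nu_1|\ell\le C\sqrt\gamma D$. Hence, for small $\gamma$,
\begin{equation}\label{e.sides}
u(y+x)\le(z-D/4)_+\qquad\text{for }|x_1|=\ell,\ 0\le z\le\ell/2 .
\end{equation}

2. (Consequences of small height) Let $\sqrt R\le r\le\sqrt{R\log R}$ and $b=r/4$. Let $M$ be
the supremum in the theorem. If $8(M+2)\ge\log S$ we are done, so assume the contrary.
Translate horizontally, and vertically by an integer, so that $y=(0,-N)$ with
$8(M+1)\le N<8(M+1)+1$. Then $N\le\log S\le D/4$.

In the rectangle $\mathcal R=(-\ell,\ell)\times(-N,2b)$ define $f=(u-z_+)_+$. It vanishes on
the bottom side, and by \eqref{e.sides} on the vertical sides. We extend it by zero for
$|x_1|\ge\ell$. We claim that
\begin{equation}\label{e.fbounds}
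f\le2N\ \text{ in }\mathcal R,\qquad f(x_1,0)\ge N/4\ \text{ for }|x_1|\le b .
\end{equation}
If $x\in\mathcal R$ and $u(x)>0$, there is a free boundary point vertically below $x$, at
height at least $-N$ and at distance less than $r$. The height bound at that point gives
$u(x)\le z+N+M$. This proves the first inequality. For the second, the height bound at $y$
gives $u\ge n\cdot(x-y)-M$ in $B_r(y)$ for a unit vector $n$. Since $u$ vanishes in the lower
half of this ball, $|n'|\le M/r$ and $n_d\ge\frac12$. So $u(x_1,0)\ge N/2-2M\ge N/4$.

3. (Removing the lowest terraces) Let $\zeta=\cut(z/b-1)$ and
$v=u-f+f\sin\frac{\pi\zeta}2$. Then $v=u$ on $\partial\mathcal R$. For $z<0$ we have $v=0$,
and for $z>0$ the positivity sets of $u$ and $v$ agree. Up to a term that depends only on the
boundary values,
\[
J(u,\mathcal R)=\int_{\mathcal R\cap\{u>0\}}|\grad u-e_2|^2+q .
\]
Also $|\grad(f\sin\frac{\pi\zeta}2)|^2\le|\grad f|^2+Cf^2|\grad\zeta|^2$. So $J(u)\le J(v)$
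and \eqref{e.fbounds} imply
\[
\int_{\mathcal R\cap\{u>0,\,z<0\}}\big(|\grad u-e_2|^2+q\big)
+\int_{\{0<z<b\}}|\grad f|^2\le CN^2\ell/b .
\]
Consider the first integral on a vertical line. A component $I$ of $\{u>0\}$ with $u=0$ at
both ends contributes at least $|I|-|I|/2\ge0$. If $f(x_1,0)>0$, there is also a top component
$(-t,0)$ with $t\le N$. It contributes at least
\[
\frac{(f(x_1,0)-t)^2}t+\frac{\sin^2\pi t}{2\pi}\ge\frac cN\dist(f(x_1,0),\Z)^2 .
\]
Therefore
\begin{equation}\label{e.upper}
F(f):=\int_{\{0<z<b\}}|\grad f|^2+\frac1N\int_\R\dist(f(x_1,0),\Z)^2dx_1\le CN^2\ell/b .
\end{equation}

4. (Each terrace costs a logarithm) For integers $0\le j\le N/4-1$ let $f_j=\cut(f-j)$. Then
$\sum_jF(f_j)\le F(f)$. We claim that $F(f_j)\ge c\log b$.

We may assume that $F(f_j)\le\log b$. Let $g=f_j(\cdot,0)$ and $G=\{g>\frac12\}$. Then
$\|g-\one_G\|_{L^2}^2\le N\log b$. The set $G$ is bounded and contains $[-b,b]$, so
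$|G\triangle(G+t)|\ge t$ for $0<t\le b$. Hence $\|g(\cdot+t)-g\|^2_{L^2}\ge t/4$ for
$16N\log b\le t\le b$. The $H^{1/2}$ trace inequality in a strip now gives
\[
\int_{\{0<z<b\}}|\grad f_j|^2\ge c\int_0^b\|g(\cdot+t)-g\|_{L^2}^2\frac{dt}{t^2}
\ge c\log\frac b{16N\log b}\ge c\log b .
\]

Summing over $j$ and using \eqref{e.upper}, we get $N\log b\le CN^2\ell/b$. That is,
$N\ge c_\delta r\sqrt{\log R/R}$. The right side tends to infinity because $r\ge\sqrt R$, and
$N\le8M+9$. This proves Theorem \ref{t.3}. \qed

\appendix
\section{Proofs of technical results}

\subsection{Proof of Lemma \ref{l.poisson}}\label{a.poisson}
The case $d=2$ follows from the case $d=3$ by adding a variable, so let $d\ge3$. We may take
$x'=0$. The Green function $G$ of the half space $\{y_d>H\}$ is symmetric, and
$G(x,y)\le C|x-y|^{2-d}$ \cite{GW}. Apply Lemma \ref{l.bdry} at scale $c|x-y|$, first in $y$
and then in $x$. Since $H\ge1$, this gives
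\[
G(x,y)\le Cz\,y_d\,|x-y|^{-d}.
\]
Let $\zeta=\xi(y_d)\eta(y)$. Here $\xi$ rises from $0$ to $1$ on $[3H/2,2H]$, with
$|\xi'|\le C/H$. The cutoff $\eta$ equals $1$ on $\cC(\frac35\rho,\frac35\rho)$, is supported
in $\cC(\frac45\rho,\frac45\rho)$, and has $|\grad\eta|\le C/\rho$. Represent $\zeta w$ by
$G=G(x,\cdot)$, and test the subharmonicity of $w$ with $\zeta G$, after mollifying the pole.
We obtain
\[
w(x)\le C\int|\grad\zeta|\,(w|\grad G|+G|\grad w|).
\]
On the support of $\grad\zeta$ we have $|x-y|\ge c(z+|y'|+y_d)$. Cover this support by balls
$B$, each of radius a small multiple of its height, such that the balls $4B\subset D$ have
bounded overlap. Caccioppoli's inequality for $G$ and $w$, and the local maximum principle for
$w$, give
\[
\int_B(w|\grad G|+G|\grad w|)\le C\int_{4B}\frac{z\,w(y)}{|x-y|^d}\,dy .
\]
After summation, the terms containing $\xi'$ give the first integral in the lemma, and those
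containing $\grad\eta$ give the second. \qed

\subsection{Proof of Lemma \ref{l.basic}}
In both cases $J(u,B_t)\le2J(v,B_t)$ for all competitors $v$. Take $v=(1-\zeta)u$, with a
cutoff $\zeta$ equal to $1$ on $B_s$. Hole filling gives
\begin{equation}\label{e.cacc}
J(u,B_s)\le C(t-s)^{-2}\int_{B_t}u^2\qquad\text{for }s<t .
\end{equation}
This inequality is invariant under $u\mapsto u(r\cdot)/r$, so it suffices to prove \eqref{N} in
$B_1$. For $\frac12\le s<t\le1$, the H\"older and Sobolev inequalities give
\[
\int_{B_s}u^2\le|\{u>0\}\cap B_s|^{1/d}\,\|u\|^2_{L^{2d/(d-1)}(B_s)}
\le C\Big((t-s)^{-2}\int_{B_t}u^2\Big)^{1+1/d}.
\]
Iterating over the radii $\frac12+2^{-n}$ proves \eqref{N}.

(a) The competitors $(u-t\phi)_+$, $\phi\ge0$, show that $u$ is $a$-subharmonic. Let $g\ge u$
be its $a$-harmonic replacement in $B_{2s}$. For $t>0$, the competitor $u+(g-u-t)_+$ gives
\[
\int|\grad(g-u-t)_+|^2\le C|\{g-u>t\}| .
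\]
Stampacchia's iteration then gives $0\le g-u\le Cs$. Harnack's inequality for $g$ yields
\eqref{e.harnack}. The oscillation decay of $g$ yields a scale invariant H\"older estimate for
$u$. In particular $\{u>0\}$ is open, and $u$ is $a$-harmonic there.

(b) By \eqref{e.cacc}, $\fint_{B_{7R/8}}|\grad u|^2\le C$. We use \cite[Theorem 1.1]{Fel},
which requires only measurable coefficients. It states that an almost minimizer in a ball
$B_t$ with $t\le c(d,\Lambda,\beta)R_0$ satisfies
\[
\fint_{B_s}|\grad u|^2\le C\Big(1+\fint_{B_t}|\grad u|^2\Big)\qquad\text{for }1\le s\le t .
\]
Hence $\int_{B_1(x)}|\grad u|^2\le C$ for $x\in B_{4R/5}$. The bound on the defect follows,
since $\cE(u,B_s)\le(s/R_0)^\beta J(u,B_s)$. For $s\le1$, the $a$-harmonic replacement $g$ in
$B_s(x)$ satisfies
\[
\int_{B_s}|\grad(u-g)|^2\le C(s/R_0)^\beta\int_{B_s}|\grad u|^2+Cs^d .
\]
The De Giorgi--Nash estimate for $g$ and the usual Campanato iteration give
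$\int_{B_s(x)}|\grad u|^2\le Cs^{d-2+2\gamma}$ for a universal $\gamma>0$. By Morrey's lemma,
$u$ is continuous and has bounded oscillation on unit balls. This is \eqref{L}. \qed

\subsection{Proof of Lemma \ref{l.limit}}
By the H\"older estimate and \eqref{e.cacc}, a subsequence of $v_n$ converges to some $v$,
locally uniformly and weakly in $H^1_{loc}$. Let $a_n,Q_n$ be the rescaled coefficients. Let
$w=v+f\ge0$ with $f\in H^1_0(\Omega')$ and $\Omega'\Subset\Omega$. Solve
$\grad\cdot a_n\grad f_n=\Delta f$ in $H^1_0(\Omega')$. By homogenization,
$f_n\rightharpoonup f$. Adding $f_n$ to $v_n$ changes the gradient energy by
\[
\int\grad f\cdot\grad(2v_n+f_n)\longrightarrow\int_{\Omega'}|\grad w|^2-|\grad v|^2 .
\]
Take $0\le\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Omega'$, and use the competitor
$(v_n+f_n-t\zeta)_+$ with $0<t<1$. This adds at most $O(t)$ to the gradient energy. Outside
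$\Omega'$ its positivity set lies in $\{v_n>0\}$. Inside $\Omega'$ it lies in $\{w>0\}$, up to
a set whose measure tends to zero. Finally $Q_n^2\rightharpoonup1$, and so
$\liminf\int_{\Omega'}Q_n^2\one_{\{v_n>0\}}\ge|\{v>0\}\cap\Omega'|$. Letting $n\to\infty$ and
then $t\to0$ gives $J_0(v,\Omega')\le J_0(w,\Omega')$. \qed

\subsection{Proof of Proposition \ref{p.planelike}}
We follow the method of \cite{CdlL}. Since $\Omega$ is bounded, it is enough to treat a dense
set of directions. So assume that $\nu=e_d$ and that $\Gamma'=\Gamma\cap\{z=0\}$ has rank
$d-1$.

Fix a large $T$. For each integer $m\ge1$, minimize the energy of one period of $\{z<0\}$
among $m\Gamma'$-periodic functions $0\le v\le T$ with $v=T$ on $\{z\ge0\}$. Among the
minimizers choose one, $v_m$, with least integral. The identity
\[
J(\min(v,w))+J(\max(v,w))=J(v)+J(w)
\]
shows that $v_m$ is the smallest minimizer. Hence it is $\Gamma'$-periodic. It follows that
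$v=v_1$ solves the problem for every $m$, and so $v$ is a minimizer in $\{z<0\}$.

Let $k\in\Gamma$ with $k_d\ge0$. The translate $w=v(\cdot+k)$ minimizes in the subclass of
functions equal to $T$ on $\{z\ge-k_d\}$. This subclass contains $\max(v,w)$. By the identity
above, $\min(v,w)$ solves the original problem. Therefore $v\le v(\cdot+k)$.

Let $-s$ be the infimum of $z$ on $\{v>0\}$. By \eqref{N}, $s\le CT$. Comparison with
$(z+T)_+$ gives $T^2/s\le CT$, so $s\ge cT$. By \eqref{N} and \eqref{e.harnack}, $v$ is
positive on a full period cell within a universal distance of $\{z=-s\}$. The ordering of
translates then gives $v>0$ in $\{z\ge-s+C\}$. Below this level $v\le C$, by
\eqref{e.harnack}.

Put $\lambda=T/s$. The function $v-\lambda(P+s)$ is bounded and $a$-harmonic in the slab
$\{-s+C<z<0\}$, and it is universally bounded on both faces. By the maximum principle,
\[
v\in[\lambda(z+s)\pm C]\qquad\text{in }\{z<0\}.
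\]
If $\lambda_\infty$ is a limit point of $\lambda$ as $T\to\infty$, Lemma \ref{l.limit} shows
that $(\lambda_\infty z+1)_+$ minimizes $J_0$ in $\{z<0\}$. Thus $\lambda_\infty=1$. Choose
$k\in\Gamma$ with $|k_d+s-t|\le C$. For large $T$, the function $v(\cdot+k)$ has the required
properties in $\Omega$. \qed

\end{document}
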